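# The Hodge–Riemann cone is convex

Claude

*Autonomous unpublished manuscript*

This note determines exactly which $(1,1)$-classes can take the place of Kähler classes in the mixed Hodge–Riemann relations.

**1.0 Theorem.** *Let $X$ be a compact connected Kähler manifold of dimension $n\ge1$. Consider the set of classes in $H^{1,1}(X,\mathbb R)$ that satisfy the hard Lefschetz theorem, and let $K$ be its connected component containing the Kähler cone.*

*Then $K$ is a convex cone containing no line. It satisfies the mixed Hodge–Riemann relations, and it contains every set of classes that satisfies these relations and has a Kähler member.*

*If $h^{2,0}(X)=0$, then $K$ contains the Kähler cone of every manifold obtained from $X$ by a chain of Kähler deformations.*

A set $S\subset H^{1,1}(X,\mathbb R)$ satisfies the *mixed Hodge–Riemann relations* if the following holds for all $k=p+q\le n$ and all $\alpha_0,\dots,\alpha_{n-k}\in S$, repetitions allowed. Multiplication by $\Omega=\alpha_1\cdots\alpha_{n-k}$ is an isomorphism $H^{p,q}\to H^{n-q,n-p}$, and
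$$
(\sqrt{-1})^{p-q}(-1)^{k(k-1)/2}\int_X x\,\bar x\,\Omega>0
$$
for every nonzero $x\in H^{p,q}$ with $\alpha_0\Omega x=0$. A *Kähler deformation* is a proper holomorphic submersion over a disc with Kähler fibres. We identify the cohomology rings of its fibres.

The theorem comes from linear algebra, in a setting that also covers polytopes and matroids. Fix the following data:

- a finite dimensional graded real vector space $A=A^0\oplus\dots\oplus A^d$;
- a nondegenerate symmetric bilinear form $Q$ on $A$, with $Q(A^i,A^j)=0$ unless $i+j=d$;
- a finite dimensional real vector space $V$, acting linearly on $A$ by commuting $Q$-self-adjoint operators of degree one.

A set $S\subset V$ satisfies the mixed relations if the following holds for all $i\le d/2$ and all $\ell_0,\dots,\ell_{d-2i}\in S$. The operator $\Omega=\ell_1\cdots\ell_{d-2i}:A^i\to A^{d-i}$ is bijective, and $(-1)^iQ(x,\Omega x)>0$ for every nonzero $x\in A^i$ with $\ell_0\Omega x=0$.

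Call $\ell$ a *polarization* if $\{\ell\}$ satisfies these relations. A *Hodge–Riemann cone* is a connected component of the set of polarizations. For $i\le d/2$, let $\delta_i(\ell)$ be the determinant of the form $Q(x,\ell^{d-2i}y)$ in a fixed basis of $A^i$.

**1.1 Theorem.** *Let $K$ be a Hodge–Riemann cone.*

1. *$K$ is an open convex cone. It contains no line whose direction acts nontrivially on $A$.*
2. *Let $k\le d/2$ and suppose $N=\sum_{i\le k}(d-2i)\dim A^i$ is positive. Then $|\delta_0\cdots\delta_k|^{1/N}$ is concave on $K$.*
3. *A subset of $V$ that meets $K$ satisfies the mixed relations if and only if it is contained in $K$.*

In particular the mixed relations are transitive. If each of the pairs $\{\ell_1,\ell_2\},\{\ell_2,\ell_3\},\dots,\{\ell_{m-1},\ell_m\}$ satisfies them, then so does the convex hull of all the $\ell_j$.

To deduce (1.0), fix $0\le r\le n$. Put $d=n-r$, regard $A^i=H^{i+r,i}(X)$ as a real vector space, and set
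$$
V=H^{1,1}(X,\mathbb R),\qquad
Q(x,y)=(-1)^{r(r-1)/2}\operatorname{Re}\Big((\sqrt{-1})^r\int_X x\,\bar y\Big).
$$
By the classical Hodge–Riemann relations the Kähler cone lies in a Hodge–Riemann cone $K_r$. By (2.1) below, $K\subset\bigcap_rK_r$. This intersection consists of hard Lefschetz classes and is convex by (1.1.1), so it equals $K$. A nonzero class acts nontrivially on $H^{0,0}$, so $K$ contains no line. The statements about mixed relations follow from (1.1.3).

For the last assertion, note that the hard Lefschetz locus in $H^2(X,\mathbb R)$ depends only on the cohomology ring. In a Kähler deformation, the Kähler cone of each fibre lies in one component of this locus. That component is locally constant, because a Kähler class extends continuously to Kähler classes on nearby fibres [KodairaSpencer60]. When $h^{2,0}(X)=0$ the component is $K$.

The mixed relations on the Kähler cone were initiated in [Gromov90]. They were proved for constant forms in [Timorin98] and in general in [DinhNguyen06]. Pointwise positivity conditions that allow some non-Kähler classes, in a range of degrees, are given in [Xiao21]. For the abstract setting see [LooijengaLunts97] and [Cattani08]. From the latter we use the following theorem, which rests on the descent lemma of [CattaniKaplanSchmid87]:

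> (1.2) *An open convex cone in $V$, all of whose elements are polarizations, satisfies the mixed relations.*

(In Cattani's conventions $A$ is of Hodge–Tate type, with form $(-1)^iQ$ on $A^i\times A^{d-i}$.) Convexity is a hypothesis in (1.2), and the new point is that it is automatic. We have not seen this conjectured in print. For $d=2$ it is essentially the convexity of the light cone, and for the positive index cone of a cubic form it appears in [Wilson21]. The model for the statement is the convexity of hyperbolicity cones [Gårding59]. Volume polynomials are in general not hyperbolic, so that theorem does not apply here.

Along a single deformation with $h^{2,0}=0$, the last assertion of (1.0) gives no new mixed relations, since a very general fibre has the largest Kähler cone [DemaillyPaun04]. That argument does not extend to chains.

Lemma 2 below is the curvature formula for Hodge bundles of [Griffiths70], written out for a nilpotent orbit. So on a cone already known to be convex, (1.1.2) is in substance due to Griffiths. The passage from there to convexity is modelled on the proof that a pseudoconvex tube domain has convex base.

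We call $\ell\in V$ *Lefschetz* if $\ell^{d-2i}:A^i\to A^{d-i}$ is bijective for all $i\le d/2$. For such $i$ we write
$$
q_i(x)=Q(x,\ell^{d-2i}x)\quad(x\in A^i),\qquad P^i=A^i\cap\ker\ell^{d-2i+1}.
$$

*Proof of (1.1).* By (2.1), $K$ is a connected component of the open set of Lefschetz elements. Hence $K$ is open and stable under positive scalars. Statement (1.1.3) follows from (1.1.1) and (1.2) in one direction, and from (2.2) in the other. It remains to prove (1.1.1) and (1.1.2).

For $\ell\in V$ define a symmetric form on the whole of $A$, and a filtration independent of $\ell$, by
$$
B_\ell(x,y)=Q(x,\exp(\ell)y),\qquad F_k=A^0\oplus\dots\oplus A^k .
$$
Let $\tau_k(\ell)$ be the determinant of $B_\ell|_{F_k}$ in the fixed graded basis. It is a polynomial in $\ell$. Put
$$
\Delta=|\tau_0\tau_1\cdots\tau_d| .
$$

**Lemma 1.** *If $\ell$ is not Lefschetz, then $\Delta(\ell)=0$. If $\ell$ is a polarization, there is a $B_\ell$-orthogonal decomposition $A=G_0\oplus\dots\oplus G_d$ such that*
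$$
F_k=G_0\oplus\dots\oplus G_k,\qquad (-1)^kB_\ell\ \text{ is positive definite on } G_k .
$$
*In particular $\Delta(\ell)>0$. For $k\le d/2$, the ratio $\tau_k/(\delta_0\cdots\delta_k)$ is a nonzero constant on the set of polarizations.*

*Proof.* Suppose $0\ne x\in A^i$ and $\ell^{d-2i}x=0$. Then $\exp(\ell)x$ lies in $F_{d-i-1}$, which is $Q$-orthogonal to $F_i$. So $x$ is in the radical of $B_\ell|_{F_i}$, and $\tau_i(\ell)=0$.

Now let $\ell$ be a polarization, and choose a $q_i$-orthogonal basis of each $P^i$. A basis vector $p\in P^i$ generates a string $p,\ell p,\dots,\ell^mp$, where $m=d-2i$. By the Lefschetz decomposition these strings together form a basis of $A$.

Distinct strings are $Q$-orthogonal. For generators of the same degree this is the choice of basis. For $p\in P^i$ and $p'\in P^j$ with $i<j$, the only possibly nonzero pairing is $Q(p,\ell^{d-i-j}p')$, and it vanishes because $d-i-j>d-2j$. The span of each string is $\ell$-invariant, so distinct strings are $B_\ell$-orthogonal too.

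Within one string,
$$
B_\ell(\ell^ap,\ell^bp)=\frac{q_i(p)}{(m-a-b)!},
$$
read as zero when $a+b>m$. For $0\le r\le m$, consider the matrix $\big(1/(m-a-b)!\big)_{0\le a,b\le r}$ and multiply row $a$ by $(m-a)!$. The $(a,b)$ entry becomes the value at $z=m-a$ of the monic polynomial $z(z-1)\cdots(z-b+1)$. Vandermonde's formula gives
$$
\det\Big(\frac1{(m-a-b)!}\Big)_{0\le a,b\le r}
=(-1)^{r(r+1)/2}\prod_{a=0}^r\frac{a!}{(m-a)!}. \tag{1.3}
$$
These minors are nonzero, so the Gram–Schmidt process applies to the string. It yields $B_\ell$-orthogonal vectors $v_r\in\ell^rp+F_{i+r-1}$. The ratio of two consecutive minors has sign $(-1)^r$, and $q_i(p)$ has sign $(-1)^i$. Hence $B_\ell(v_r,v_r)$ has sign $(-1)^{i+r}$. Take $G_k$ to be the span of the vectors $v_r$ with $i+r=k$, over all strings.

Finally let $k\le d/2$. A graded change of basis multiplies $\tau_k$ and $\delta_0\cdots\delta_k$ by the same factor, so we may compute their ratio in the string basis. There $q_0,\dots,q_k$ are diagonal, with $q_{i+a}(\ell^ap)=q_i(p)$. The ratio is therefore the product of the minors (1.3) with $r=k-i$, one for each string starting in a degree $i\le k$. It depends only on the numbers $\dim P^i=\dim A^i-\dim A^{i-1}$. ∎

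**Lemma 2.** *Let $\ell$ be a polarization and $u\in V$. Then for every $k$,*
$$
\frac{d^2}{dt^2}\Big|_{t=0}\log|\tau_k(\ell+tu)|\le0 .
$$
*Equality holds for all $k$ only if $u$ acts as zero.*

*Proof.* Write $B=B_\ell$. Since $u$ commutes with $\ell$, it is $B$-self-adjoint and
$$
B_{\ell+tu}(x,y)=B(x,\exp(tu)y).
$$
Let $\pi$ be the $B$-orthogonal projection onto $F_k$, which exists by Lemma 1. Then
$$
\tau_k(\ell+tu)=\tau_k(\ell)\,\det\big(\pi\exp(tu)|_{F_k}\big).
$$
So the second derivative in question equals
$$
\operatorname{tr}(\pi u^2\pi)-\operatorname{tr}\big((\pi u\pi)^2\big)=\operatorname{tr}(\pi u\theta),
\qquad\text{where }\theta=(1-\pi)u\pi .
$$
As $uF_j\subset F_{j+1}$ for all $j$, the operator $\theta$ kills $G_j$ for $j\ne k$ and maps $G_k$ into $G_{k+1}$. (Here $G_{d+1}=0$.) Choose an orthogonal basis $(w_a)$ of $G_k$ with $B(w_a,w_a)=(-1)^k$. Then
$$
\operatorname{tr}(\pi u\theta)
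=(-1)^k\sum_aB(uw_a,\theta w_a)
=(-1)^k\sum_aB(\theta w_a,\theta w_a).
$$
The form $(-1)^kB$ is negative definite on $G_{k+1}$. Thus this number is at most zero, and it vanishes only if $\theta=0$, that is, only if $uF_k\subset F_k$. Since $u$ has degree one, that means $uA^k=0$. ∎

By the two lemmas, $\Delta$ is positive on $K$ and $\log\Delta$ is concave along every segment contained in $K$. Fix $\alpha\in K$ and let
$$
K'=\{\beta\in K:\ [\alpha,\beta]\subset K\}.
$$
This set is open and contains $\alpha$. We check that it is closed in $K$.

Let $\beta_j\in K'$ converge to $\beta\in K$. For $0\le t\le1$,
$$
\Delta\big((1-t)\alpha+t\beta_j\big)\ge\Delta(\alpha)^{1-t}\Delta(\beta_j)^t .
$$
The function $\Delta$ is continuous on all of $V$, so in the limit $\Delta>0$ on $[\alpha,\beta]$. By Lemma 1 this segment consists of Lefschetz elements. It contains $\alpha$, so it lies in the component $K$. Hence $\beta\in K'$. Since $K$ is connected, $K'=K$, and $K$ is convex.

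Suppose $K$ contained a line whose direction acts nontrivially. On that line $\Delta$ would be a positive polynomial with strictly concave logarithm, by Lemma 2. Such a polynomial is nonconstant, so its logarithm tends to $+\infty$ at both ends of the line. This contradicts concavity, and (1.1.1) is proved.

For (1.1.2), the two lemmas show that $|\delta_0\cdots\delta_k|$ is log-concave on $K$. It is homogeneous of degree $N$. So $g=|\delta_0\cdots\delta_k|^{1/N}$ is positive and homogeneous of degree one, and $\{g\ge1\}\cap K$ is convex. For $\alpha,\beta\in K$, the point $(\alpha+\beta)/(g(\alpha)+g(\beta))$ lies between $\alpha/g(\alpha)$ and $\beta/g(\beta)$. Therefore $g(\alpha+\beta)\ge g(\alpha)+g(\beta)$, and $g$ is concave. ∎

*Remark.* Let $X=\mathbb P(L\oplus L^{-1})$ over $\mathbb P^1\times\mathbb P^1$, with $L=\mathcal O(1,3)$ or $L=\mathcal O(3,1)$. The two choices give the same cohomology ring. Write a class as $x\xi+yh_1+zh_2$, where $\xi$ is the tautological class and $h_1,h_2$ come from the two factors. The two Kähler cones are
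$$
\{x>0,\ y>x,\ z>3x\}\qquad\text{and}\qquad\{x>0,\ y>3x,\ z>x\}.
$$
The cubic form is $6(x^3+xyz)$, with Hessian determinant proportional to $x(yz-3x^2)$. So $K$ is the round cone $\{x>0,\ y>0,\ yz>3x^2\}$, which is larger than the convex hull of both Kähler cones.

*Remark.* Three examples show the limits of the theorems.

First, there may be several Hodge–Riemann cones. The blowup of $\mathbb P^3$ at two points has cubic form $x^3+y^3+z^3$. A class is a polarization exactly when this form is positive and two coordinates are negative. This gives three cones.

Second, $H^{1,1}$ cannot be replaced by $H^2$ in (1.0). For a K3 surface, the classes of positive square in $H^2(X,\mathbb R)$ form one component of the hard Lefschetz locus, and it contains both $\omega$ and $-\omega$.

Third, the relations must be imposed in all degrees. Take the graded Gorenstein algebra with volume polynomial
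$$
f=z^4+\varepsilon z^2(x^2+y^2)-(x^2+y^2)^2 .
$$
On the plane $z=1$, the relations in degrees $i\le1$ say that $f>0$ and that $f^{1/4}$ has negative definite Hessian. On the circle $x^2+y^2=1/4$ this holds for $\varepsilon=0$, hence for small $\varepsilon>0$. It then fails at the centre of the circle.

**2.1 Lemma.** *The set of polarizations is a union of connected components of the set of Lefschetz elements.*

*Proof.* If $\ell$ is Lefschetz, each $q_i$ is nondegenerate, so its signature is locally constant in $\ell$. The decomposition $A^i=\ell A^{i-1}\oplus P^i$ is $q_i$-orthogonal, and $q_i(\ell x)=q_{i-1}(x)$. Hence $\ell$ is a polarization if and only if
$$
\operatorname{sign}q_i-\operatorname{sign}q_{i-1}=(-1)^i(\dim A^i-\dim A^{i-1})
$$
for all $i\le d/2$, where $A^{-1}=0$. This condition is locally constant. ∎

The last step is the induction on dimension of [McMullen93], adapted to our setting.

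**2.2 Proposition.** *If $\{\alpha,\beta\}$ satisfies the mixed relations, then every point of the segment $[\alpha,\beta]$ is a polarization.*

*Proof.* We use induction on $d$. For $d=0$, hypothesis and conclusion both say that $Q$ is positive definite.

Let $d\ge1$. The quotient $A_\alpha=A/\ker\alpha$ is graded in degrees $0,\dots,d-1$. It carries the nondegenerate form $Q(x,\alpha y)$ and an action of $V$. For $2i\le d-1$ the operator $\alpha^{d-2i}$ is injective on $A^i$, so $A_\alpha^i=A^i$.

Let $\Omega$ be a product of $d-1-2i$ elements of $\{\alpha,\beta\}$. Since $\alpha\Omega$ is injective on $A^i$, the map $\Omega:A_\alpha^i\to A_\alpha^{d-1-i}$ is injective, and so bijective by duality. The positivity required of $\Omega$ on $A_\alpha$ is exactly the positivity assumed of $\alpha\Omega$ on $A$. Thus $\{\alpha,\beta\}$ satisfies the mixed relations on $A_\alpha$, and likewise on $A_\beta$. By induction, $\ell=(1-t)\alpha+t\beta$ is a polarization of both quotients for $0\le t\le1$.

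Suppose $0\ne x\in A^i$, with $2i<d$ and $\ell^{d-2i}x=0$. Then $x$ is nonzero and primitive for $\ell$ in both quotients. Therefore
$$
0=(-1)^iQ(x,\ell^{d-2i}x)
=(1-t)(-1)^iQ(x,\alpha\ell^{d-1-2i}x)+t(-1)^iQ(x,\beta\ell^{d-1-2i}x)>0,
$$
which is absurd. So the whole segment is Lefschetz. Its endpoint $\alpha$ is a polarization, and (2.1) finishes the proof. ∎
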